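\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\x{\times}
\def\but{\setminus}
\def\phi{\varphi}
\def\bH{\mathbf{H}}
\def\bpi{\boldsymbol{\pi}}
\def\IP{\mathrm{IP}}
\def\Wh{\mathrm{Wh}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

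\title[Whitehead-type theorems for arbitrary sets]{Whitehead-type theorems in fine shape for arbitrary subsets of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Whitehead theorems in fine shape that assume no compactness, completeness or definability.
A map between arbitrary subsets of Euclidean spaces is an isomorphism on Steenrod--Sitnikov homology if and only if it is an isomorphism on \v Cech cohomology, and if and only if its double suspension is a fine shape equivalence.
A fine shape morphism between simply connected, locally simply connected such subsets is an equivalence whenever it is bijective on the Steenrod--Sitnikov homotopy groups.

With local path connectedness in place of local simple connectedness, as in Melikhov's theorem on locally compact spaces, the Whitehead theorem becomes false.
For Borel sets it is then equivalent to $\aleph_1$ being inaccessible to reals, and for coanalytic sets to analytic determinacy.

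The positive results rest on an algebraic theorem. It says that finite exact sequences split in a class of abelian groups which includes the cellular chain groups of all these spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebra}

A {\it marked set} is a countable set $S$ together with a separable metrizable space $S^+$ that contains $S$ as a dense set of isolated points.
A subset of $S$ is {\it bounded} if its closure in $S^+$ is compact.
Let $\Lambda(S)$ be the group of all functions $S\to\Z$ with bounded support. We call such groups {\it marked}.

If $S^+=S$, then $\Lambda(S)$ is free abelian, and if $S^+$ is compact, then $\Lambda(S)=\Z^S$.
In general $S^+\but S$ may be any separable metrizable space, for instance a Bernstein set.
Groups of this form occur as cellular chain groups for Steenrod--Sitnikov homology in \cite{M-ax}.
They are instances of the $\mathbf K$-direct sums of \cite[\S8]{Fu}, and are close to Ehrhard's finiteness spaces \cite{Eh}.

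\begin{maintheorem}\label{A}
For a chain complex $C=(0\to C_d\to\dots\to C_0\to0)$ of marked groups and arbitrary homomorphisms, the following are equivalent:
\begin{enumerate}
\item $C$ is exact;
\item $\Hom(C,\Z)$ is exact;
\item $C$ is chain contractible.
\end{enumerate}
\end{maintheorem}

Since the marking need not be definable, neither uniformization nor determinacy can be used to find a contraction.
We prove (1)$\Rightarrow$(2) by a localization argument, which needs control only at one point at a time.
Then we obtain (3) by applying this implication to a larger complex, which involves the complement of $S^+$ in a compactification.

\subsection{Steenrod--Sitnikov homology}

By a {\it Euclidean set} we mean any nonempty finite-dimensional separable metrizable space, that is, any nonempty subspace of a Euclidean space.
We write $H^n$ for \v Cech cohomology and $H_n$ for Steenrod--Sitnikov homology, both with integer coefficients.
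Thus $H_n(X)$ is the direct limit of the Steenrod homology groups of the compact subsets of $X$.
Both theories are functors on the fine shape category \cite{M-I}.

\begin{maintheorem}\label{B}
A fine shape morphism, and in particular a map, between Euclidean sets induces isomorphisms on all the $H_n$ if and only if it induces isomorphisms on all the $H^n$.
\end{maintheorem}

For compacta this follows from the universal coefficient formula.
In general $H_*$ sees only the compact subsets of $X$, whereas $H^*$ is computed from its neighborhoods.
Here are some consequences that do not mention fine shape. In them, ``acyclic'' refers to \v Cech cohomology.

\begin{corollary}\label{cor}
(a) A nonempty proper subset of $S^m$ is acyclic if and only if its complement is acyclic.

(b) Any two points of an acyclic Euclidean set $X$ lie in a continuum contained in $X$.

(c) A map between Euclidean sets is an isomorphism on $H_*$ if it is a shape equivalence, or if it is a closed surjection with acyclic (possibly non-compact) point-inverses.
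\end{corollary}

\subsection{Fine shape}

Let $X$ and $Y$ be closed Z-sets in absolute retracts $M$ and $M'$.
A map $M\but X\to M'\but Y$ is {\it approaching} if sequences that cluster in $X$ go to sequences that cluster in $Y$.
Fine shape morphisms $X\to Y$ are the approaching homotopy classes of approaching maps \cite{M-I}.
The {\it Steenrod--Sitnikov homotopy group} $\pi_n(X,x)$ consists of the pointed fine shape morphisms $S^n\to X$.

The Whitehead theorem in terms of these groups holds for connected finite-dimensional compacta \cite{M1}.
Beyond the compact case, the closest earlier result is the following.

\begin{theorem}[Melikhov \cite{M-II}]\label{Mel}
Let $X$ and $Y$ be locally compact, locally connected Euclidean sets with trivial $\pi_0$ and $\pi_1$.
Then every fine shape morphism $(X,x)\to(Y,y)$ that is bijective on all the $\pi_i$ is a fine shape equivalence.
\end{theorem}

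Its proof goes by induction along a cofinal sequence of compact subsets, and such a sequence exists only in locally compact spaces.
We remove the compactness restriction altogether.
Below $X*S^1$ is the metric join, that is, the double suspension of $X$. ``Simply connected'' and ``locally simply connected'' ($=LC^1$) have their classical meaning.

\begin{maintheorem}\label{C}
Let $X$ and $Y$ be Euclidean sets.

(a) A map $f\colon X\to Y$ induces isomorphisms on all the $H_n$ if and only if $f*\id\colon X*S^1\to Y*S^1$ is a fine shape equivalence.

(b) Suppose that $X$ and $Y$ are simply connected and locally simply connected.
If a fine shape morphism $(X,x)\to(Y,y)$ is bijective on all the $\pi_i$, or on all the $H_n$, then it is a fine shape equivalence.
\end{maintheorem}

Part (a) has no connectivity hypothesis, local or global.
It does need finite-dimensionality, as the Taylor compactum shows (see \cite{M-III}).

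It remains to ask whether Theorem \ref{Mel} itself survives without local compactness.
The local hypothesis should then be read as local path connectedness, which for locally compact spaces is the same as local connectedness.
For a class $\Gamma$ of separable metrizable spaces, let $\Wh(\Gamma)$ be the following statement.

\begin{quote}
If $X,Y\in\Gamma$ are locally path connected Euclidean sets with trivial $\pi_0$ and $\pi_1$, then every fine shape morphism $(X,x)\to(Y,y)$ that is bijective on all the $\pi_i$ is a fine shape equivalence.
\end{quote}

\begin{maintheorem}\label{D}
(a) There is a $3$-dimensional locally path connected Euclidean set whose $\pi_i$ are all trivial but which does not have the fine shape of a point.

(b) Each of $\Wh(\text{\rm Borel})$ and $\Wh(F_{\sigma\delta})$ is equivalent to the statement that $\aleph_1^{L[a]}<\aleph_1$ for every real $a$.

(c) $\Wh(\text{\rm coanalytic})$ is equivalent to analytic determinacy.
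\end{maintheorem}

In particular, the Whitehead theorem for Borel sets fails in G\"odel's $L$ and holds after the Levy collapse of an inaccessible cardinal.
So it is independent of ZFC, granted the consistency of such a cardinal.
The set theory in (b) and (c) comes entirely from the work of Debs and Saint Raymond on compact-covering maps \cite{DS1}, \cite{DS2}. What we prove is that the Whitehead theorem is equivalent to the statement that they study.

Theorems \ref{C} and \ref{D} both use one general result, Theorem \ref{Wh}. It shows that the only obstacle is a lack of uniformity in contracting loops.
We do not treat nontrivial fundamental groups.

\begin{problem}
Does the assertion on the $\pi_i$ in Theorem \ref{C}(b) hold for connected, locally simply connected Euclidean sets?
\end{problem}

\section{Examples}\label{examples}

In this section $\Gamma$ is one of the classes ``Borel'', ``$F_{\sigma\delta}$'' and ``coanalytic''.

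\subsection{Compact-covering maps}

A map $Z\to Z_0$ is {\it compact-covering} if each compact subset of $Z_0$ is the image of a compact subset of $Z$.
It is {\it inductively perfect} if it restricts to a perfect map of some subset of $Z$ onto $Z_0$.
Let $\IP(\Gamma)$ be the statement that every compact-covering map between spaces in $\Gamma$ is inductively perfect.

\begin{theorem}[Debs--Saint Raymond \cite{DS1}, \cite{DS2}]\label{DSR}
Each of $\IP(\text{\rm Borel})$ and $\IP(F_{\sigma\delta})$ is equivalent to ``$\aleph_1^{L[a]}<\aleph_1$ for every real $a$''.
$\IP(\text{\rm coanalytic})$ is equivalent to analytic determinacy.
\end{theorem}

Let $Z\subset2^\omega\x2^\omega$ and let $Z_0$ be its projection to the first factor.
Call $Z$ {\it bad} if $Z\to Z_0$ is compact-covering, but no subset of $Z$ that is closed in $Z_0\x2^\omega$ projects onto $Z_0$.
Such sets are known to exist (compare \cite{DS0}); here is a short construction.

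\begin{example}\label{bad1}
Let $Z_0\subset2^\omega$ be a $G_\delta$ set that is not $\sigma$-compact.
Index its compact subsets $K_b$ by the points $b$ of a Bernstein set $B\subset2^\omega$, and let $Z=\bigcup_bK_b\x\{b\}$.
Clearly $Z\to Z_0$ is compact-covering.
If $F\subset Z$ is closed in $Z_0\x2^\omega$, then its projection to $B$ is analytic and has no perfect subset, so it is countable.
Hence the projection of $F$ to $Z_0$ lies in a $\sigma$-compact subset of $Z_0$. Thus $Z$ is bad.
\end{example}

\begin{example}\label{bad2}
If $\IP(\Gamma)$ fails, then there is a bad $Z$ with $Z,Z_0\in\Gamma$.
Indeed, by passing to the graph we may write a counterexample as a projection $Z'\to Z_0'$, where $Z'\subset I^\omega\x I^\omega$.
Choose a surjection $q\colon2^\omega\to I^\omega$ and let $Z=(q\x q)^{-1}(Z')$.
Then $Z_0=q^{-1}(Z_0')$, and $Z\to Z_0$ is compact-covering.
If $F\subset Z$ is closed in $Z_0\x2^\omega$, then $(q\x q)(F)\subset Z'$ is closed in $Z_0'\x I^\omega$, so its projection to $Z_0'$ is perfect. Therefore $F$ cannot project onto $Z_0$.
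\end{example}

\subsection{Loops that cannot be killed uniformly}

\begin{proposition}\label{example}
Every bad set $Z$ yields a locally path connected $3$-dimensional Euclidean set $X$ such that
\begin{enumerate}
\item each compact subset of $X$ lies in a compact subset of $X$ of trivial shape;
\item $X$ does not have the fine shape of a point;
\item if $Z,Z_0\in\Gamma$, then $X\in\Gamma$.
\end{enumerate}
\end{proposition}

By (1), all the $\pi_i(X)$ are trivial. So Example \ref{bad1} and this proposition prove Theorem \ref{D}(a).

\begin{proof}
Let $\sigma$ be the tree of finite binary words, and $\tau$ the tree of pairs of binary words of equal length.
Their end compactifications are $\bar\sigma=\sigma\cup2^\omega$ and $\bar\tau=\tau\cup(2^\omega\x2^\omega)$.
Let $\bar N$ be the mapping cylinder of the projection $\bar\tau\to\bar\sigma$, and let $N\subset\bar N$ be the cylinder of $\tau\cup Z\to\sigma\cup Z_0$.
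For a vertex $v$ of $\sigma$ let $O_v$ be the finite set of vertices of $\tau$ over $v$.
The cones $v*O_v\subset N$ are pairwise disjoint.

Fix a compact acyclic $2$-polyhedron $Q$ that is not simply connected, and a point $q\in Q$.
For every nonempty finite set $O$ the join $Q*O$ is simply connected and acyclic, hence contractible.
Attach $E_v=Q*O_v$ to $\bar N$ by identifying $q*O_v$ with $v*O_v$, and let $Q_v\subset E_v$ be the copy of $Q$.
Enumerate the vertices of $\sigma$. Let $\bar X$ be the inverse limit of the spaces $\bar N\cup E_{v_1}\cup\dots\cup E_{v_n}$ under the retractions $Q*O_v\to q*O_v$.
Let $r\colon\bar X\to\bar N$ be the limit retraction, and put
\[X=r^{-1}(N)=N\cup\bigcup_vE_v.\]
Then $\dim X=3$ by the countable sum theorem, and (3) is clear.
Each $N\cup E_{v_1}\cup\dots\cup E_{v_n}$ is locally path connected, and $X$ retracts onto it with point-inverses that are points or copies of $Q$.
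Hence $X$ is locally path connected.

{\it Proof of (1).}
Let $K\subset X$ be compact.
Let $\sigma_1\subset\sigma\cup Z_0$ be the compact subtree of $\bar\sigma$ spanned by the root and the projection of $r(K)$.
Choose a compact $L\subset Z$ that projects onto $\sigma_1\cap2^\omega$.
For each vertex $v\in\sigma_1$ we choose $w(v)\in O_v$ so that the $w(v)$ cluster only in $L$.
To do this, take $(z,z')\in L$ with $z$ having the longest possible common prefix with $v$, and let $w(v)$ consist of $v$ and the prefix of $z'$ of the same length. (If $L=\emptyset$, then $\sigma_1$ is a finite tree and any choice will do.)

Let $K_1\subset N$ be the union of $\sigma_1$ and the segments of the cylinder that lead down to $\bar\sigma$ from the points of $r(K)$, from the points of $L$ and from the $w(v)$.
This is a contractible compactum.
If $K_1$ meets $v*O_v$, then the intersection is a tree containing the whole segment $v*w(v)$.
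The preimage of this tree in $E_v$ is a polyhedron that deformation retracts onto $Q*O$ for some $O\ne\emptyset$, so it is contractible.
Thus $r^{-1}(K_1)$ is an inverse limit of contractible compacta, and it contains $K$.

{\it Proof of (2).}
Embed $\bar X$ in a cube $P$. Then $X=X\x\{0\}$ is a closed Z-set in the absolute retract $M=P\x(0,1]\cup X$.
Suppose that $X$ has the fine shape of a point.
Then there is an approaching homotopy $H$ of $P\x(0,1]$ from the identity to a map into a ray $\{x\}\x(0,1]$.
For a compact $K\subset X$, the set $H(K\x(0,1]\x I)$ has compact closure in $M$. Let $L(K)$ be the intersection of this closure with $X$.
Then $L(K)$ contains $K$ and is monotone in $K$.
By restricting $H$ to $K\x\{s\}$ for small $s$, we see that $K$ is null-homotopic in every neighborhood of $L(K)$ in $P$.

There is a retraction $\bar X\but O_v\to Q_v$, given by the projection on $E_v\but O_v$ and by the constant $q$ elsewhere.
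If $L(Q_v)$ missed $O_v$, this retraction would extend from $L(Q_v)$ over a neighborhood in $P$, and $Q$ would be contractible.
So we can choose $w(v)\in L(Q_v)\cap O_v$ for each vertex $v$.

Let $F$ be the set of cluster points of the $w(v)$ that lie in $Z_0\x2^\omega$.
It is closed in $Z_0\x2^\omega$ and projects onto $Z_0$.
Suppose that $w(u_n)\to(z,z')\in F$. Then $u_n\to z\in Z_0$, so $K=r^{-1}\{z,u_1,u_2,\dots\}$ is a compact subset of $X$.
It contains all the $Q_{u_n}$, so all the $w(u_n)$ lie in the compact set $L(K)\subset X$.
Therefore $(z,z')\in Z$. Thus $F\subset Z$, although $Z$ is bad.
\end{proof}

\section{Preliminaries}

\subsection{Marked sets}

A subset of a marked set $S$ is {\it cobounded} if it is closed in $S^+$.
By sequential compactness, a set is bounded if and only if it meets each cobounded set in a finite set, and the same is true with the two words interchanged (compare \cite{M-I}, \cite{M-ax}).
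Choose a metrizable compactification $\bar S$ of $S^+$.
The {\it dual} $S^*$ is the set $S$ marked by $S\cup(\bar S\but S^+)$. Its bounded sets are the cobounded sets of $S$.

Subsets, finite products and countable disjoint unions of marked sets are marked by closures, products and disjoint unions.
So countable direct sums of marked groups are marked.
For $U\subset S^+$ we write $\Lambda(U)$ for the marked subgroup of $\Lambda(S)$ consisting of the elements supported in $U$.
A sequence in $\Lambda(S)$ is {\it null} if it is supported in one bounded set and is eventually zero at each point.
We fix an enumeration of each marked set.
We write $\K(S^+)$ for the separable metrizable space of all compact subsets of $S^+$.

\begin{lemma}\label{matrix}
The homomorphisms $\Lambda(S)\to\Lambda(R)$ are precisely those given by integer matrices on $R\x S$ that have only finitely many nonzero entries in $B\x A$ whenever $A\subset S$ is bounded and $B\subset R$ is cobounded.
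\end{lemma}

\begin{proof}
Such a matrix clearly defines a homomorphism. Conversely, let $f$ be a homomorphism.
By Specker's theorem (see \cite[\S94]{Fu}), each coordinate of $f|_{\Z^A}$ is a finite linear combination of coordinates.
So $f$ is given by a matrix, and each row and each column has only finitely many nonzero entries in $B\x A$.
If $B\x A$ contained infinitely many nonzero entries, we could choose $b_i\in B$ and $a_i\in A$ such that the entry at $(b_i,a_j)$ is nonzero exactly when $i=j$.
Then the support of $f(\sum_ia_i)$ would meet $B$ in an infinite set.
\end{proof}

Hence a homomorphism maps each $\Z^A$, with $A$ bounded, continuously into some $\Z^{A'}$ with $A'$ bounded.
In particular it preserves null sequences and their sums, and its kernel meets $\Z^A$ in a closed subgroup.
We also get
\begin{equation}\label{hom}
\Hom(\Lambda(S),\Z)=\Lambda(S^*),\qquad\Hom(\Lambda(S),\Lambda(R))=\Hom(\Lambda(S\x R^*),\Z).
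\end{equation}
So marked groups are reflexive.

\subsection{Marked complexes}

A {\it control} from $S$ to $R$ assigns a subset $\Phi(s)\subset R$ to each $s\in S$, so that for every bounded $A\subset S$ the family $(\Phi(s))_{s\in A}$ is point-finite and has bounded union.
We write $\Phi(A)$ for this union, whether or not $A$ is bounded.
Compositions and finite unions of controls are controls.
By Lemma \ref{matrix}, $s\mapsto\supp f(s)$ is a control for every homomorphism $f$ of marked groups.

For a subset $K$ of a CW complex, let $\langle K\rangle$ be the smallest subcomplex containing $K$.
A {\it marked complex} is a countable CW complex whose set of cells is marked so that $e\mapsto\langle e\rangle$ is a control.
Its bounded subcomplexes are locally finite.
We always enlarge a control on a marked complex so that each $\Phi(e)$ is a subcomplex containing $e$.
A map $F$ between marked complexes is {\it controlled} if $e\mapsto\langle F(\bar e)\rangle$ is a control, and similarly for homotopies.
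Cellular approximation can be done within the subcomplexes $\langle F\langle e\rangle\rangle$, so it preserves this property.

Let $X$ be a Euclidean set, embedded in a compact contractible polyhedron $P$.
Its {\it telescope} is $T=P\x(0,1]$, triangulated so that the diameters of the simplexes tend to $0$ near $P\x\{0\}$.
We call the second coordinate the {\it height}, and denote by $s_e$ the largest height on a simplex $e$.
The space $M=T\cup X\x\{0\}$ is an absolute retract containing $X$ as a closed Z-set.
We mark the simplexes of $T$ by the subspace of $M$ formed by their barycenters and $X$.

Let $T'$ be a telescope of $Y$.
By comparing the definitions we see that a map or homotopy from $T$ to $T'$ is approaching if and only if it is controlled.
So a fine shape morphism $f\colon X\to Y$ is represented by a controlled cellular map $F\colon T\to T'$.
The mapping cylinder $W$ of $F$ is a finite-dimensional marked complex, its cells being marked as the disjoint union of two copies of the cells of $T$ and the cells of $T'$.
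It has a controlled deformation retraction onto $T'$.
Hence $f$ is a fine shape equivalence if $W$ has a controlled deformation retraction onto $T$.

\subsection{Homology and homotopy}

The cellular chains of a marked complex with bounded support form a complex of marked groups.
For a telescope $T$ this complex $C(T)$ satisfies
\[H_{n+1}(C(T))\simeq\tilde H_n(X),\qquad H^{n+1}(\Hom(C(T),\Z))\simeq\tilde H^n(X).\]
Indeed, the first group is the direct limit of the locally finite homology groups of the bounded subcomplexes, which is $H_{n+1}(M,X)$.
By \eqref{hom}, the second is computed from the cochains that vanish near $X$, so it is $H^{n+1}(M,X)$.
Under these isomorphisms $F$ induces $f_*$ and $f^*$ (see \cite{M-I}, \cite{M-ax}).

Let $C=C(W,T)$ be the algebraic mapping cone of $F_\#\colon C(T)\to C(T')$.
Then $f$ is an isomorphism on $H_*$ if and only if $C$ is exact, and on $H^*$ if and only if $\Hom(C,\Z)$ is exact.
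Let $C^{\rm fin}\subset C$ be the subcomplex of finite chains. It is exact, since $T$ and $W$ are contractible.

Now fix the base ray $\{x\}\x(0,1]\subset T$, and let $A$ run over the bounded subcomplexes of $W$ that contain it.
Let $\Pi_n(W,T)$ be the direct limit over $A$ of the sets of proper homotopy classes of proper maps $(D^n,S^{n-1})\x[0,\infty)\to(A,A\cap T)$ that respect the base ray.
The corresponding absolute sets $\Pi_n(T)$ and $\Pi_n(W)$ are $\pi_n(X,x)$ and $\pi_n(Y,y)$ when $f$ is pointed, and there is the usual exact sequence of the pair (see \cite[\S3]{M-II}).

Let $A_i$ be the largest subcomplex of $A$ that contains none of the first $i$ cells of $W$. It contains all but finitely many cells of $A$.
Let $\bH_n$ and $\bpi_n$ be the systems formed by $H_n(A_i,A_i\cap T)$ and $\pi_n(A_i,A_i\cap T)$, based at a tail of the ray.
For such a system $\mathbf G=(G^A_i)$ put
\[L\mathbf G=\colim_A\lim\nolimits_iG^A_i,\qquad L^1\mathbf G=\colim_A\lim\nolimits^1_iG^A_i.\]
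The direct limits of the Milnor and Quigley sequences (see \cite[Theorem 3.1(b)]{M1}) are short exact sequences
\begin{gather}
0\to L^1\bH_{n+1}\to H_{n+1}(C)\to L\bH_n\to0,\label{milnor}\\
*\to L^1\bpi_{n+1}\to\Pi_n(W,T)\to L\bpi_n\to*\qquad(n\ge1).\label{quigley}
\end{gather}
In \eqref{milnor} we have used that $H_*(C)=H_*(C/C^{\rm fin})$.

Call $\mathbf G$ {\it negligible} if for each $A$ there is an $A'\supset A$ such that for each $i$ the map $G^A_j\to G^{A'}_i$ is trivial for some $j$.
In this case $L\mathbf G$ and $L^1\mathbf G$ are trivial.

\section{Exactness versus splitting}

In this section we prove Theorem \ref{A}.

\subsection{Lifting bounded sets}

We begin with an observation.

\begin{lemma}\label{condense}
Let $\theta$ be any function from a Polish group to a second countable space.
Then there is a point in the image of $\theta$ all of whose neighborhoods have non-meager preimages.
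\end{lemma}

\begin{proof}
Otherwise the group is covered by the meager preimages of countably many basic open sets.
\end{proof}

The next lemma is a Baire category form of the series summation used in \cite{M-II}. It is modeled on the usual proofs of closed graph theorems.

\begin{lemma}\label{baire}
Let $f\colon\Lambda(R)\to\Lambda(S)$ be a homomorphism, let $A\subset S$ be bounded, and let $G$ be a closed subgroup of $\Z^A$ contained in the image of $f$.
Then there is a bounded $A'\subset R$ such that every element of $G$ lifts to $\Z^{A'}$, and every null sequence in $G$ lifts to a null sequence in $\Z^{A'}$.
\end{lemma}

\begin{proof}
For each $g\in G$ choose a preimage $b_g$, and let $L_g$ be the closure of $\supp b_g$ in $R^+$.
Apply Lemma \ref{condense} to $g\mapsto(b_g,L_g)\in\Z^R\x\K(R^+)$, and let $(b,L)$ be the resulting point.
Let $V_0=R$. For $j\ge1$ let $V_j$ consist of the points of $R$ within distance $1/j$ of $L$, other than the first $j$ points of $R$.

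If $(b_g,L_g)$ and $(b_h,L_h)$ are close enough to $(b,L)$, then $b_g-b_h\in\Lambda(V_j)$.
So the subgroup $D_j=G\cap f(\Lambda(V_j))$ is non-meager in $G$, and its closure is open.
Hence there are $0=k_0<k_1<\dots$ such that $D_j\cap G_j$ is dense in $G_j$, where $G_j\subset G$ consists of the elements that vanish at the first $k_j$ points of $A$.
Since $G_j/G_{j+1}$ is finitely generated, there is a finite set $E_j\subset\Lambda(V_j)$ such that $f(E_j)$ lies in $G_j$ and generates it modulo $G_{j+1}$.

Let $A'$ be the union of the supports of the elements of all the $E_j$.
It is bounded, because each $E_j$ contributes a bounded subset of $V_j$ and $L$ is compact.
Each $g\in G_j$ can be written as $\sum_{i\ge j}f(c_i)$, where $c_i$ is a linear combination of the elements of $E_i$.
Then $\sum_{i\ge j}c_i\in\Z^{A'}$ is a preimage of $g$ that vanishes at the first $j$ points of $R$.
\end{proof}

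\subsection{Lifting neighborhoods}

The following argument is adapted from the proof by Just and Wicke \cite{JW} that compact-covering maps of separable metrizable spaces are tri-quotient.

\begin{lemma}\label{lindelof}
Let $f\colon\Lambda(R)\to\Lambda(S)$ be a homomorphism whose image $B$ is the kernel of a homomorphism of marked groups.
For every compact $K\subset S^+\but S$ there is a compact $L\subset R^+\but R$ with the following property:
for each neighborhood $V$ of $L$ in $R^+$ there is a neighborhood $U$ of $K$ in $S^+$ such that $B\cap\Lambda(U)\subset f(\Lambda(V))$.
\end{lemma}

\begin{proof}
Call an open set $V\subset R^+$ {\it deficient} if there is no such $U$ for it.
Suppose that every compact $L\subset R^+\but R$ has a deficient neighborhood.
Open subsets of deficient sets are deficient, so this neighborhood can be taken from a fixed countable base that is closed under finite unions.
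List the deficient members of this base as $V_1,V_2,\dots$, each infinitely often.

Let $U_j$ be the $1/j$-neighborhood of $K$, and choose $b_j\in B\cap\Lambda(U_j)$ outside $f(\Lambda(V_j))$.
The sequence $(b_j)$ is null.
By Lemma \ref{baire} it lifts to a null sequence $(c_j)$, supported in some bounded $A'\subset R$.
The cluster points of $A'$ form a compact subset of $R^+\but R$, which lies in some $V$ from our list.
Then $A'\but V$ is finite, so $c_j\in\Lambda(V)$ for all large $j$.
For a large $j$ with $V_j=V$ this contradicts the choice of $b_j$.
\end{proof}

\subsection{Kernels}

\begin{lemma}\label{kernel}
If $B\subset\Lambda(S)$ is the kernel of a homomorphism of marked groups, then $B$ is the image of a homomorphism $\Lambda(R)\to\Lambda(S)$ for some marked set $R$.
\end{lemma}

\begin{proof}
Let $\hat B\subset\Z^S\x\K(S^+)$ consist of the pairs $(b,L)$ with $b\in B$ and $\supp b\subset L$. Write $\beta(b,L)=b$.
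If $\theta_n\to\theta$ in $\hat B$, then $\beta(\theta_n)-\beta(\theta)$ is a null sequence.
Let $\Theta$ be a countable dense subset of $\hat B$ containing $(0,\emptyset)$.
List the elements of $\Theta^2$ as $(\theta_n,\theta_n')$, $n=1,2,\dots$, each infinitely often.
Let $R$ be the set of indices $n$, marked by
\[R^+=\{(\theta_n,\theta_n',1/n)\mid n\in R\}\cup\{(\theta,\theta,0)\mid\theta\in\hat B\}\subset\hat B^2\x[0,1].\]
Put $b_n=\beta(\theta_n)-\beta(\theta_n')$.
Every infinite bounded subset of $R$ contains a sequence along which $(b_n)$ is null.
Hence the matrix with columns $b_n$ satisfies the condition of Lemma \ref{matrix}. The resulting homomorphism takes values in $B$.

Given $\theta\in\hat B$, choose $\theta^j\in\Theta$ with $\theta^0=(0,\emptyset)$ and $\theta^j\to\theta$.
Choose $n_0<n_1<\dots$ such that the $n_j$th pair is $(\theta^{j+1},\theta^j)$.
Then $\{n_j\}$ is bounded and $\sum_jb_{n_j}=\beta(\theta)$.
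\end{proof}

\subsection{Extension of functionals}

The following is the main step. Its pattern of local vanishing followed by dimension shifting is borrowed from proofs of cohomological descent.

\begin{theorem}\label{HB}
Let $\dots\to C_1\to C_0\to0$ be a chain complex of marked groups with $H_k(C)=0$ for all $k\le n$.
Then $H^n(\Hom(C,\Z))=0$.
\end{theorem}

\begin{proof}
We use induction on $n$. The cases $n=0,1$ hold for all complexes of abelian groups.
Let $n\ge2$, write $C_k=\Lambda(S_k)$, and let $\phi\colon C_n\to\Z$ satisfy $\phi\partial=0$.

Call a subset $R\subset S_0$ {\it good} if there are a complex of marked groups $C'_n\to\dots\to C'_0\to0$, exact in degrees $<n$, and a chain map $f\colon C'\to C$ such that $f_0$ is the inclusion $\Lambda(R)\subset C_0$ and $\phi f_n=0$.

{\it Step 1. Each point of $S_0^+$ has a neighborhood $V_0$ such that all subsets of $V_0\cap S_0$ are good.}
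For a point $s\in S_0$ take $V_0=\{s\}$ and $C'=(\Z\xrightarrow{=}\Z)$ in degrees $1$ and $0$, and let $f_1$ send the generator to a preimage of $s$.

Now let $z\in S_0^+\but S_0$.
Starting from $K_0=\{z\}$, apply Lemma \ref{lindelof} successively to $\partial_1,\dots,\partial_n$. This gives compact sets $K_k\subset S_k^+\but S_k$.
By \eqref{hom} the support of $\phi$ is closed in $S_n^+$, so its complement $V_n$ is a neighborhood of $K_n$.
Going back down, we get neighborhoods $V_k$ of $K_k$ such that for $k<n$ every cycle in $\Lambda(V_k)$ is the boundary of an element of $\Lambda(V_{k+1})$.

Given $R\subset V_0\cap S_0$, put $C'_0=\Lambda(R)$.
Suppose that $C'$ and $f$ have been constructed up to degree $k<n$, with $f_k(C'_k)\subset\Lambda(V_k)$.
By Lemma \ref{kernel} there is a marked group $C'_{k+1}$ that maps onto
\[\{(y,b)\in C'_k\oplus\Lambda(V_{k+1})\mid\partial y=0,\ f_k(y)=\partial b\}.\]
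Define $\partial\colon C'_{k+1}\to C'_k$ and $f_{k+1}$ by the two projections.
By the choice of the $V_k$, every cycle of $C'_k$ is then a boundary.
In the end $f_n(C'_n)\subset\Lambda(V_n)$, so $\phi f_n=0$.

{\it Step 2. $S_0$ is good.}
The cover of $S_0^+$ provided by Step 1 has a countable locally finite open refinement.
Assign each point of $S_0$ to one of its members containing that point.
This partitions $S_0$ into good sets $R_i$, and each bounded set meets only finitely many of them.
So $C_0=\bigoplus_i\Lambda(R_i)$, and we take the direct sum of the corresponding complexes.

{\it Step 3.}
Let $f\colon C'\to C$ be given by Step 2.
Delete the terms of degree $0$ from both complexes, and let $D$ be the mapping cone of the resulting map.
Thus $D_1=C_1$, and $D_k=C_k\oplus C'_{k-1}$ for $k\ge2$.
Both truncated complexes have $H_1=C_0$, and $f$ induces the identity on it.
Their other homology groups vanish up to degrees $n-1$ and $n$, respectively. Hence $D$ is exact in degrees $\le n$.

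Since $\phi\partial=0$ and $\phi f_n=0$, the functional $(\phi,0)$ on $D_n$ is a cocycle.
As $D$ starts in degree $1$, the induction hypothesis shows that $(\phi,0)$ is a coboundary.
Restricting to the summands $C_k$, we see that $\phi$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (3) implies (1) and (2).

Assume (1), write $C_k=\Lambda(S_k)$, and let $R$ be any marked set.
An element of $\Lambda(S_k\x R^*)$ is a family of elements of $C_k$ with a common bounded support, indexed by a bounded subset of $R^*$.
Applying $\partial$ to each member of the family makes these groups into a complex.
It is exact by Lemma \ref{baire}, applied to the group of all cycles supported in a given bounded set.
So its dual is exact by Theorem \ref{HB}.
By \eqref{hom} this dual is $\Hom(C,\Lambda(R))$.

In particular, $\Hom(C,C_k)$ is exact for each $k$.
Since $C$ has finite length, the total complex $\Hom(C,C)$ is exact.
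So $\id_C$ is null-homotopic, which is (3).

Finally, assume (2). The complex $\Hom(C,\Z)$ consists of marked groups, so it is contractible by what we have just proved.
Hence so is its dual, which is $C$.
\end{proof}

\section{Applications to topology}

\subsection{Homology versus cohomology}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{A} to $C=C(W,T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{B}, applied to $X\to pt$, the set $X$ is acyclic if and only if $\tilde H_*(X)=0$.
Now (a) follows from the Sitnikov duality $\tilde H_k(X)\simeq\tilde H^{m-k-1}(S^m\but X)$ \cite{Si}.
In (b), the difference of the two points vanishes in $H_0(K)$ for some compact $K\subset X$, so the points lie in one component of $K$.
The maps in (c) are isomorphisms on $H^*$, those of the second kind by the Vietoris--Begle theorem \cite[6.9.15]{Sp}.
\end{proof}

\subsection{Finite chains}

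A contraction of $C$ may send a cell to an infinite chain, which is of no use for deforming cells. We now correct this.

\begin{lemma}\label{finite}
(a) If $C=C(W,T)$ is exact, then there is a control $\Phi$ on $W$ such that the map $H_*(B,B\cap T)\to H_*(\Phi(B),\Phi(B)\cap T)$ of ordinary homology groups is zero for every subcomplex $B\subset W$.

(b) If $H_n(C)=H_{n+1}(C)=0$, then $\bH_n$ is negligible.
\end{lemma}

\begin{proof}
Call a homomorphism defined on finite chains {\it tame} if it sends the cells of each bounded set to chains with a common bounded support.
If $c_t$ is a contraction of $P$, then $(p,s)\mapsto(c_t(p),\,s+t(1-s))$ is a contraction of $M$ that keeps $T$ within itself.
Compact sets have compact tracks under it.
So by cellular approximation the augmented complex of finite chains of $T$ has a tame contraction, and likewise for $T'$.
Hence on finite chains $F_\#$ is a chain equivalence in the additive category of tame homomorphisms.
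Therefore its cone $C^{\rm fin}$ has a tame contraction $g$.

(a) By Theorem \ref{A}, $C$ has a contraction $h$.
The homomorphism $k=h(h-g)\colon C^{\rm fin}\to C$ is tame.
For the $i$th cell $e_i$, let $k'(e_i)$ be $k(e_i)$ with the first $i$ cells deleted from its support.
Then $k-k'$ takes values in finite chains, and $e\mapsto\supp k'(e)$ is a control.
Let $\Phi(e)$ be the subcomplex spanned by $e$, $\supp h(e)$ and $\supp k'(e)$.

If $z$ is a finite cycle supported in $B$, then $hz-gz$ is a cycle, so it equals $\partial kz$. Therefore
\[hz-\partial k'z=gz+\partial(k-k')z.\]
The left hand side is supported in $\Phi(B)$. The right hand side is a finite chain with boundary $z$.

(b) Fix $A$, and let $(z_j)$ be a null sequence of finite $n$-cycles supported in $A$.
By Lemma \ref{baire}, $z_j=\partial b_j$ for a null sequence $(b_j)$ supported in a bounded set that depends only on $A$.
The cycles $b_j-gz_j$ are also supported in such a set.
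So by the same lemma $b_j-gz_j=\partial c_j$, with the $c_j$ again supported in such a set.
Let $c_j'$ be $c_j$ with the first $j$ cells deleted from its support. Then the chains
\[b_j-\partial c_j'=gz_j+\partial(c_j-c_j')\]
are finite and have boundaries $z_j$. They form a null sequence in a bounded subcomplex $A'\supset A$ that depends only on $A$.
Thus for each $i$, almost all the $z_j$ bound in $(A'_i,A'_i\cap T)$.
This applies to any choice of relative cycles $z_j$ of $(A_j,A_j\cap T)$, and so proves (b).
\end{proof}

\section{Whitehead-type theorems}

\subsection{A Hurewicz lemma}

Call an inclusion $B\subset B'$ of CW complexes {\it $1$-trivial} if $B$ lies in one component of $B'$ and every loop in $B$ is null-homotopic in $B'$.
The following is a standard device of pro-homotopy theory (compare \cite{MS}).

\begin{lemma}\label{hur}
For each $n\ge2$ there is an $m$ with the following property.
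Let $(B_0,D_0)\subset\dots\subset(B_m,D_m)$ be CW pairs with $D_0\ne\emptyset$.
Suppose that all the inclusions $B_l\subset B_{l+1}$ and $D_l\subset D_{l+1}$ are $1$-trivial, and that all the maps $H_k(B_l,D_l)\to H_k(B_{l+1},D_{l+1})$ are zero for $2\le k<n$.
Then $(B_0,D_0)\subset(B_m,D_m)$ factors through an $(n-1)$-connected pair $(B',D')$ of simply connected CW complexes.
\end{lemma}

\begin{proof}
For $n=2$ take $m=2$.
Obtain $D'$ from $D_0$ by attaching a cone to its $1$-skeleton. Then obtain $B'$ from $B_0\cup D'$ in the same way.

Suppose that $m$ works for $n$, and consider $2m+1$ inclusions satisfying the hypothesis for $n+1$.
The first $m$ and the last $m$ of them factor through pairs $(B',D')$ and $(B'',D'')$ as above.
The resulting map $(B',D')\to(B'',D'')$ is zero on $H_n$, and hence on $\pi_n$ by the relative Hurewicz theorem.
So it extends over the pair obtained from $(B',D')$ by attaching, for each element of $\pi_n(B',D')$, an $n$-cell to $D'$ and an $(n+1)$-cell to $B'$ that kill this element.
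The new pair consists of simply connected complexes and has $H_k=0$ for $k\le n$, so it is $n$-connected.
\end{proof}

For a pair $(B',D')$ as in the lemma, the Hurewicz map is bijective in degree $n$ and surjective in degree $n+1$.
The latter follows from the surjectivity of $\pi_{n+1}(B',D')\to\pi_{n+1}(B'/D')$ \cite[Proposition 4.28]{Ha} and the absolute Hurewicz theorem.

\subsection{Uniformly 1-connected spaces}

A marked complex is {\it uniformly $1$-connected} if it has a control $\Phi$ such that $B\subset\Phi(B)$ is $1$-trivial for every subcomplex $B$.
This property is preserved by controlled homotopy equivalences.
A Euclidean set is {\it uniformly $1$-connected} if its telescope is. This is an invariant of fine shape.

\begin{theorem}\label{Wh}
Let $f\colon X\to Y$ be a fine shape morphism between uniformly $1$-connected Euclidean sets.

(a) If $f$ is an isomorphism on $H_*$, then it is a fine shape equivalence.

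(b) If $f$ is pointed and bijective on all the $\pi_i$, then it is a fine shape equivalence.
\end{theorem}

\begin{proof}
Both $T$ and $W$ are uniformly $1$-connected.
So there is a control $\Phi$ on $W$ such that $B\subset\Phi(B)$ and $B\cap T\subset\Phi(B)\cap T$ are $1$-trivial for all subcomplexes $B$.
We may assume that each $\Phi(e)$ meets $T$, by adding to $\Phi(e_i)$ the $i$th term of a sequence of vertices of $T$ that converges to a point of $X$.

(a) By Lemma \ref{finite}(a) we may further assume that $(B,B\cap T)\subset(\Phi(B),\Phi(B)\cap T)$ is zero on homology.
Let $m$ be given by Lemma \ref{hur} for $n=\dim W+1$, and let $\Psi=\Phi^{m+1}$.
Then every map $(D^k,S^{k-1})\to(B,B\cap T)$ with $k\le\dim W$ is homotopic rel $S^{k-1}$, within $\Psi(B)$, to a map into $T$.

We construct a deformation retraction of $W$ onto $T$ by induction on the skeleta.
Suppose that it has been defined on $T\cup W^{(k-1)}$, with tracks contained in the values of a control $\Xi$.
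For a $k$-cell $e$ outside $T$, the cell and the track of its boundary give a map $(D^k,S^{k-1})\to(B,B\cap T)$, where $B=\Xi(\langle e\rangle)$.
Compressing this map into $T$ extends the deformation over $e$, with track in $\Psi\Xi(\langle e\rangle)$.
The extension is controlled, and the process stops after finitely many steps.

(b) By (a) it suffices to show that $C$ is exact. By \eqref{milnor} this will follow if all the $\bH_n$ are negligible.
The hypothesis makes $\Pi_n(W,T)$ trivial for $n\ge1$.
So by \eqref{quigley}, $L\bpi_n$ and $L^1\bpi_n$ are trivial for $n\ge2$.

For each $A$ and $i$ we have $\Phi(A_j)\subset\Phi(A)_i$ for large $j$.
So Lemma \ref{hur}, with $n=2$, shows that $\bH_0$ and $\bH_1$ are negligible.
Let $n\ge2$, and suppose that $\bH_k$ is negligible for all $k<n$.
Given $A$, we apply $\Phi$ and this hypothesis $m$ times to get bounded subcomplexes $A=A^0\subset\dots\subset A^m$ with the following property.
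For each $i$ there are $i_0\ge\dots\ge i_m=i$ such that the pairs $(A^l_{i_l},A^l_{i_l}\cap T)$ satisfy the hypothesis of Lemma \ref{hur}.
It follows that the kernel and cokernel of $\bpi_n\to\bH_n$ and the cokernel of $\bpi_{n+1}\to\bH_{n+1}$ are negligible.

Let $\mathbf I_k$ be the image of $\bpi_k\to\bH_k$, for $k=n,n+1$.
Since the cokernels are negligible, $L\mathbf I_k\to L\bH_k$ and $L^1\mathbf I_k\to L^1\bH_k$ are surjective.
The map $L^1\bpi_k\to L^1\mathbf I_k$ is surjective because it comes from levelwise surjections.
The map $L\bpi_n\to L\mathbf I_n$ is also surjective: since the kernel is negligible, for each $A$ the map of towers $\mathbf I_n^A\to\mathbf I_n^{A'}$ lifts to a pro-morphism $\mathbf I_n^A\to\bpi_n^{A'}$ for some $A'$.

Therefore $L\bH_n$, $L^1\bH_n$ and $L^1\bH_{n+1}$ vanish. So does $L\bH_{n-1}$, by the induction hypothesis.
By \eqref{milnor} we get $H_n(C)=H_{n+1}(C)=0$.
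By Lemma \ref{finite}(b), $\bH_n$ is negligible.
\end{proof}

\subsection{Double suspensions}

\begin{proof}[Proof of Theorem \ref{C}(a)]
By the suspension isomorphism, $f$ is an isomorphism on $H_*$ if and only if $f*\id$ is.
So by Theorem \ref{Wh}(a) and the fine shape invariance of $H_*$, it suffices to show that $X*S^1$ is uniformly $1$-connected.

We use the telescope $(P*S^1)\x(0,1]$.
Write the points of $P*S^1$ as $[a,w]$, where $a\in P$ and $w\in D^2$, and $a$ is disregarded when $|w|=1$. Put
\[J[a,w]=\{[a,w']\mid|w'|\ge2|w|-1\}.\]
The relation $J$ is closed and sends $X*S^1$ into itself.
Fix $x\in X$, and let $\Phi(e)$ be the subcomplex spanned by
\[\{(p',s)\mid(p,s)\in e,\ p'\in J(p)\}\ \cup\ (x*S^1)\x(0,s_e].\]
If simplexes $e_n$ converge to $p\in X*S^1$, then the $\Phi(e_n)$ converge into the compact subset $J(p)\cup x*S^1$ of $X*S^1$.
Also each $\Phi(e)$ is bounded. So $\Phi$ is a control.

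Given a point or a loop in a subcomplex $B$, we alter only its $w$-coordinate.
First we move it off $0$ by a homotopy within the disk $|w|<\frac12$, and then we push it radially to $S^1$.
This homotopy stays in $\Phi(B)$ and ends in the contractible set $\bigcup_{e\subset B}(x*S^1)\x(0,s_e]\subset\Phi(B)$.
\end{proof}

\subsection{Locally path connected spaces}

We use the Kuratowski--Dugundji theorem \cite[Chapter V]{Hu}.
It says that if a metrizable space is $k$-connected and $LC^k$, then every map into it from a closed subset $B$ of a metrizable space $Z$ with $\dim(Z\but B)\le k+1$ extends over $Z$.

Let $X$ be a connected, locally path connected Euclidean set with basepoint $x$, and let $P$ be a cube.
Fix a vertex $v_0$ of $T$ and a retraction $\rho\colon T^{(1)}\cup X\to X$ with $\rho(v_0)=x$.
For each vertex $v$ let $\gamma_v$ be a cellular approximation of the straight segment from $v_0$ to $v$.
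If $v$ runs over a bounded set, then the $\gamma_v$ lie in a bounded subcomplex.
For each edge $e=[v,v']$ let $\lambda_e$ be the loop $\rho(\gamma_v\cdot e\cdot\gamma_{v'}^{-1})$ in $X$.
A set of simplexes is a {\it filling} of $e$ if the loop $\lambda_e\x\{s_e\}$ is null-homotopic in the subcomplex that it spans.

\begin{lemma}\label{fill}
If there is a control $e\mapsto D_e$ that assigns a filling to each edge of $T$, then $X$ is uniformly $1$-connected.
\end{lemma}

\begin{proof}
For a simplex $c$, let $\Phi(c)$ be the subcomplex spanned by $c$ and the following sets, for all vertices $v$ and edges $e$ of $c$:
\begin{itemize}
\item the tracks of $v$ and $e$ under the straight homotopy from $(a,s)$ to $(\rho(a,s),s)$;
\item the sets $\rho(\gamma_v)\x(0,s_c]$ and $\rho(e)\x(0,s_c]$;
\item the filling $D_e$.
\end{itemize}
Since $\rho$ is continuous and is the identity on $X$, this is a control.
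Each vertex of a subcomplex $B$ is joined in $\Phi(B)$ to a tail of the base ray.
An edge loop $e_1\cdots e_k$ in $B$ is homotopic in $\Phi(B)$ to the product of the loops $\lambda_{e_i}^{\pm1}\x\{s\}$, for a small $s$.
Each factor is freely homotopic in $\Phi(B)$ to $\lambda_{e_i}^{\pm1}\x\{s_{e_i}\}$, which is null-homotopic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
Now $\rho$ extends to a retraction $T^{(2)}\cup X\to X$.
The loop $\gamma_v\cdot e\cdot\gamma_{v'}^{-1}$ bounds a disk in the $2$-skeleton of $\langle v_0*e\rangle$. Apply $\rho$ to this disk, and place the result at height $s_e$.
When $e$ runs over a bounded set, these disks lie over one compact subset of $X$, and their heights tend to $0$.
So they span a control as in Lemma \ref{fill}.
Thus $X$, and likewise $Y$, is uniformly $1$-connected, and Theorem \ref{Wh} applies.
\end{proof}

Without local simple connectedness, we can still choose fillings over each bounded set separately.
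This needs a non-abelian version of Lemma \ref{baire}, in which $\check\pi_1$ denotes the \v Cech fundamental group.

\begin{lemma}\label{baire2}
Let $X$ be a connected, locally path connected Euclidean set with $\pi_1(X,x)=1$.
Then each compactum $K\subset X$ containing $x$ lies in a compactum $L\subset X$ such that $\check\pi_1(K,x)\to\check\pi_1(L,x)$ is trivial.
\end{lemma}

\begin{proof}
A surjection from the Cantor set onto $K$ extends to a map $[0,1]\to X$.
So we may assume that $K$ is a Peano continuum.
Then the Polish group $G=\check\pi_1(K,x)$ maps onto the fundamental group of the nerve of each finite cover of $K$ by connected open sets.
Hence $G$ has a base of open normal subgroups with finitely presented quotients.

The Steenrod fundamental group of $K$ maps onto $G$ \cite[Theorem 3.1(b)]{M1}.
So each $g\in G$ dies in $\check\pi_1(L_g,x)$ for some compactum $L_g$ with $K\subset L_g\subset X$.
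Let $L_\infty$ be the point of $\K(X)$ that Lemma \ref{condense} gives for $g\mapsto L_g$.
Let $V_0=X$, and for $j\ge1$ let $V_j$ be the $1/j$-neighborhood of $L_\infty$ in $X$.

The elements of $G$ that die in some compact subset of $V_j$ form a non-meager subgroup $D_j$.
So there is a base $G=G_0\supset G_1\supset\dots$ of open normal subgroups such that each $G/G_j$ is finitely presented and $D_j\cap G_j$ is dense in $G_j$.
Then $G_j/G_{j+1}$ is the normal closure in $G/G_{j+1}$ of finitely many elements of $D_j\cap G_j$.
These all die in one compactum $L_j\subset V_j$.
The set $L=L_\infty\cup\bigcup_jL_j$ is compact.
The kernel of $G\to\check\pi_1(L,x)$ is closed, normal and dense, so it is $G$.
\end{proof}

\begin{proposition}\label{IP}
Let $\Gamma$ be as in \S\ref{examples}, and assume $\IP(\Gamma)$.
Then every locally path connected Euclidean set $X\in\Gamma$ with trivial $\pi_0$ and $\pi_1$ is uniformly $1$-connected.
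\end{proposition}

\begin{proof}
Since $\pi_0(X)$ is trivial, $X$ is connected.
Let $S$ be the set of all simplexes of $T$, and $E$ the set of its edges.

Let $A\subset E$ be bounded. The loops $\lambda_e$, $e\in A$, lie in one compactum $K\subset X$. Let $L$ be given by Lemma \ref{baire2}.
Each of these loops bounds a disk in the $s_e$-neighborhood of $L$ in $P$. Placing the disk at height $s_e$, we get a finite filling $D^A_e$ of $e$.
The sets $D^A_e$, $e\in A$, form a point-finite family that clusters only in $L$.

Say that $B\subset S$ {\it blocks} $e$ if $S\but B$ is not a filling of $e$.
Every filling contains a finite filling, so the sets that block $e$ form a closed subset of $2^S$.
A set is a filling of $e$ if and only if it meets every set that blocks $e$. Put
\begin{align*}
Z_0&=\{(e,B)\mid B\text{ blocks }e\}\ \cup\ X\x2^S,\\
Z&=\{(e,B,c)\mid B\text{ blocks }e,\ c\in B\}\ \cup\ X\x2^S\x X.
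\end{align*}
Here $Z_0$ is a closed subset of $(E\cup X)\x2^S$, and $Z$ is topologized as a subset of $Z_0\x(S\cup X)$.
Both spaces belong to $\Gamma$.

The projection $Z\to Z_0$ is compact-covering.
Indeed, let $R\subset Z_0$ be compact. The edges that occur in $R$ form a bounded set $A$.
With $L$ and $D_e^A$ as above, the set
\[\{(e,B,c)\mid(e,B)\in R,\ c\in B\cap D^A_e\}\ \cup\ \big(R\cap(X\x2^S)\big)\x L\]
is a compact subset of $Z$ that projects onto $R$.

By $\IP(\Gamma)$, some $Z'\subset Z$ projects onto $Z_0$ by a perfect map. Let
\[D_e=\{c\in S\mid(e,B,c)\in Z'\text{ for some }B\}.\]
This set meets every set that blocks $e$, so it is a filling of $e$.
Preimages of compact sets under a perfect map are compact.
Hence each $D_e$ is finite.
Moreover, if edges $e_n$ converge to a point of $X$ and $c_n\in D_{e_n}$, then the corresponding triples cluster in $X\x2^S\x X$, so the $c_n$ cluster in $X$.
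Thus $e\mapsto D_e$ is a control, and Lemma \ref{fill} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Part (a) was proved in \S\ref{examples}.
By Proposition \ref{IP} and Theorem \ref{Wh}(b), $\IP(\Gamma)$ implies $\Wh(\Gamma)$.
If $\IP(\Gamma)$ fails, then Example \ref{bad2} and Proposition \ref{example} give a space $X\in\Gamma$ such that the map $X\to pt$ violates $\Wh(\Gamma)$.
So $\Wh(\Gamma)$ is equivalent to $\IP(\Gamma)$, and (b) and (c) follow from Theorem \ref{DSR}.
\end{proof}

\begin{remark}
By Theorem \ref{C}(a), the double suspension of the space $X$ of Proposition \ref{example} has the fine shape of a point.
So the failure of the Whitehead theorem for $X$, and its dependence on set theory, are unstable phenomena.
\end{remark}

\end{document}
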